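\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Her}{\mathsf{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{A complete set of Euler-like recurrences for the smallest parts function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
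Wang attached to the Dedekind eta function a family of recurrences for $12\spt(n)+(24n-1)p(n)$, whose cuspidal terms are Hecke traces of twisted quadratic Dirichlet series. We prove such formulas for sixteen theta functions, and deduce recurrences of arbitrary degree for $\spt(n)$ alone. We then show that the list is complete: every recurrence along a quadratic sequence, with weights of polynomial growth and a right-hand side of size $e^{o(\sqrt n)}$, comes from these sixteen functions. We also determine exactly when the cuspidal term vanishes, and obtain a recurrence with half as many terms as the pentagonal ones, which is best possible.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
The partition function satisfies Euler's relation $\sum_j(-1)^jp(n-\omega(j))=0$ for $n>0$, where $\omega(j):=(3j^2+j)/2$. Gomez, Ono, Saad and Singh \cite{GOSS} found that, with suitable polynomial weights inserted, this sum becomes a divisor function plus a Hecke trace of values of Dirichlet series. Other partition functions are treated in \cite{BTY,RS}.

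Andrews \cite{And} defined $\spt(n)$ as the total number of occurrences of smallest parts in the partitions of $n$. Its first values are $1,3,5,10,14$. With $\chi_{12}:=\left(\frac{12}{\cdot}\right)$, the analogue of Euler's relation is (see \cite{Zag} and \cite[Theorem 1]{AA1})
\begin{equation}\label{eq_AA}
\sum_{j\in\Z}(-1)^j\spt(n-\omega(j))=-\sum_{\substack{ab=6n\\a>b>0}}\chi_{12}(a^2-b^2)\,b.
\end{equation}
Put $s(n):=12\spt(n)+(24n-1)p(n)$, so that $s(0)=-1$ and $s(1)=35$. Wang \cite[Theorem 1]{Wang} evaluated the alternating pentagonal sums of $s(n)$ weighted by Chebyshev polynomials of even degree, in terms of modular forms of even weight on $\SL_2(\Z)$. He deduced recurrences for $\spt(n)$ itself in degrees $2$ and $4$, and Ortiz \cite{Ortiz} later gave them in degrees $2,4,6,8$. The related congruences are studied further in \cite{Wang2}, and Rolen \cite{Rol1,Rol2} has classified the Ramanujan-type congruences of $\spt(n)$.

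All of these recurrences for $\spt(n)$ come from one theta function, $\eta(z)=\sum_{j\ge1}\chi_{12}(j)q^{j^2/24}$, where $q=e^{2\pi iz}$. In this paper we find all the recurrences along quadratic sequences and evaluate them. They come from the sixteen functions
\begin{equation}\label{eq_sixteen}
\eta(z)\qquad\text{and}\qquad\theta_{m,r}(z):=\sum_{j\equiv r\bmod 2m}j\,q^{j^2/4m}\quad(1\le r<m\le6).
\end{equation}

We need some notation. Arrange these functions into six vectors of the shape $\theta=\sum_{j\ge1}\psi(j)j^\nu q^{j^2/4m}$:
\begin{itemize}
\item $\theta=\eta$, with $m=6$, $\nu=0$ and $\psi=\chi_{12}$;
\item $\theta=\theta_m:=(\theta_{m,r})_{1\le r<m}$, with $2\le m\le6$ and $\nu=1$. The $r$-th component of $\psi(j)$ is $\pm1$ if $j\equiv\pm r\pmod{2m}$, and $0$ otherwise.
\end{itemize}
Fix one of them, and put
\[
t_j:=j\sqrt{6/m},\qquad n_j:=(t_j^2-1)/24\ge0.
\]
The quotient $\theta/\eta$ is a holomorphic modular form of weight $\nu$ for a unitary congruence representation $\rho$ of $\SL_2(\Z)$. Let $k\ge3$ with $k\equiv\nu\pmod2$. If $m=6$, let $E_k=\sum e_k(n)q^n$ be the Eisenstein series of weight $k$ for $\rho$ with constant term $\psi(1)$. If $m<6$, put $E_k=0$. We extend Zagier's mock Eisenstein series by
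\[
F_k:=-\sum_{\substack{j,h\ge1\\h<t_j}}\psi(j)\chi_{12}(h)\left(\frac{t_j-h}{2}\right)^{k-1}q^{(t_j^2-h^2)/24}=\sum_{n>0}a_k(n)q^n.
\]
Let $(\cdot,\cdot)$ be the standard Hermitian product, linear in the first variable, and let $\langle f,g\rangle:=\int_{\SL_2(\Z)\backslash\mathbb H}(f,g)y^{k-2}dx\,dy$. For a cusp form $f=\sum a_f(n)q^n\in S_k(\rho)$, define
\begin{align*}
D_f(\sigma)&:=\sum_{j:\,n_j>0}\frac{(\psi(j),a_f(n_j))}{(t_j^2-1)^\sigma}\left(\frac1{(t_j-1)^{k-1}}-\frac1{(t_j+1)^{k-1}}\right),\\
D_f^*&:=\frac1{k-2}\sum_{j:\,n_j>0}(\psi(j),a_f(n_j))\left(\frac{k-1-t_j}{(t_j-1)^{k-1}}+\frac{k-1+t_j}{(t_j+1)^{k-1}}\right).
\end{align*}
By Deligne's bound, $D_f^*$ converges absolutely, and so does $D_f(\sigma)$ for $\re\sigma>0$. We will show that $D_f(\sigma)$ continues holomorphically to $\sigma=0$, and we put $D_f:=D_f(0)$. With $f$ running over an orthogonal basis of $S_k(\rho)$, the two Hecke traces are
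\[
\Tr_k(n):=\frac{\Gamma(k-1)}{(\pi/3)^{k-1}}\sum_f\frac{D_f}{\langle f,f\rangle}a_f(n),\qquad
\Tr_k^*(n):=\frac{\Gamma(k-1)}{(\pi/3)^{k-1}}\sum_f\frac{D_f^*}{\langle f,f\rangle}a_f(n).
\]
Let $\beta,\beta'$ be the roots of $X^2-tX+6n$. Our weights are the following polynomials in $t$ and $n$:
\[
U_w:=\frac{\beta^{w+1}-\beta'^{\,w+1}}{\beta-\beta'},\qquad T_w:=\beta^w+\beta'^{\,w},\qquad V_k:=T_k-\frac{6kn}{k-2}T_{k-2}.
\]
Finally, for a polynomial $K(t,n)$, a rational $n$, and a sequence $A$ extended by zero outside $\Z_{\ge0}$, write
\[
\Sigma_n(K,A):=\sum_{j\ge1}\psi(j)K(t_j,n)A(n-n_j).
\]

\begin{theorem}\label{thm_main}
For each of the six vectors $\theta$ and every $k\ge3$ with $k\equiv\nu\pmod2$, we have
\begin{align}
-\sum_{n\ge0}\Sigma_n(U_{k-2},s)q^n&=E_k-12F_k+\sum_{n>0}\Tr_k(n)q^n,\label{eq_main_s}\\
\sum_{n\ge0}\Sigma_n(V_k,p)q^n&=E_k+\sum_{n>0}\Tr_k^*(n)q^n.\label{eq_main_p}
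\end{align}
\end{theorem}

For $\theta=\eta$ and $k=2v+2$, identity \eqref{eq_main_s} is Wang's theorem. He shows that the series $D_f(\sigma)$ then converges at $\sigma=0$; in the other cases we claim only its continuation. For $\theta=\eta$, identity \eqref{eq_main_p} is a form of the recurrence in \cite{GOSS}. Combining the two identities eliminates $p(n)$.

\begin{corollary}\label{cor_spt}
For $\theta$ and $k$ as above and $n>0$, we have
\begin{align*}
\Sigma_n(T_k,\spt)={}&a_{k+2}(n)-6na_k(n)+\frac nke_k(n)\\
&+\frac{\Tr^*_{k+2}(n)-\Tr_{k+2}(n)}{12}+\frac n2\left(\Tr_k(n)-\frac{k-2}k\Tr_k^*(n)\right).
\end{align*}
If $\nu=1$, then also
\begin{equation}\label{eq_degree1}
\Sigma_n(t,\spt)=a_3(n)+n\Sigma_n(t,p)+\frac{\Tr_3^*(n)-\Tr_3(n)}{12},
\end{equation}
where $\Sigma_n(t,p)$ is the $n$-th coefficient of the weight one form $t_1\theta/\eta$.
\end{corollary}

These identities express a large cancellation: the summands reach the size $e^{(\pi+o(1))\sqrt{2n/3}}$, while the sums grow polynomially. Our second main result says that no other weighted sum along a quadratic sequence cancels in this way. We assume no periodicity or modularity of the weights. Let $\mathcal T$ be the complex span of the functions \eqref{eq_sixteen} and all their derivatives.

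\begin{theorem}\label{thm_complete}
Let $A$ be $\spt$ or $s$. Let $Q$ be an integer-valued quadratic polynomial with positive leading coefficient, and let $Q_0$ be its minimum on $\R$. Let $W_0,\dots,W_d:\Z\to\mathbb C$ be arbitrary functions of polynomial growth, and put
\[
R(n):=\sum_{j\in\Z}\left(W_0(j)+W_1(j)n+\dots+W_d(j)n^d\right)A(n-Q(j)).
\]
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $R(n)=O(e^{\epsilon\sqrt n})$ for every $\epsilon>0$.
\item $R(n)$ has polynomial growth.
\item $\sum_jW_\mu(j)q^{Q(j)-Q_0}\in\mathcal T$ for $0\le\mu\le d$.
\end{enumerate}
\end{theorem}

For $Q=\omega$, for instance, the admissible weights are exactly $(-1)^jP_1(6j+1,n)+P_2(6j+1,n)$, where $P_1,P_2$ are polynomials and $P_2$ is odd in its first variable. The polynomials $U_w$ and $T_w$ are monic in $t$ and have the parity of $w$. Hence Theorem \ref{thm_main} and Corollary \ref{cor_spt}, with the known cases of degree $0$ and $2$, evaluate every sum allowed by Theorem \ref{thm_complete}.

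We next decide which of the identities \eqref{eq_main_s} are free of cusp forms.

\begin{theorem}\label{thm_cuspfree}
Let $\Lambda$ be a nonzero linear form in the components of $\theta$. Then $\Lambda(\Tr_k(n))=0$ for all $n$ if and only if one of the following holds.
\begin{enumerate}[\rm (1)]
\item $\theta=\eta$ and $k\in\{4,6,8,10,14\}$.
\item $\theta\in\{\theta_2,\theta_6\}$ and $k=3$.
\item $\theta=\theta_6$, $k=5$, and $\Lambda(\theta)$ is a combination of $\theta_{6,1}+\theta_{6,5}$ and $\theta_{6,3}$.
\end{enumerate}
In these cases $\Lambda(\Tr_k^*(n))$ also vanishes for all $n$.
\end{theorem}

Thus there are thirteen independent identities of this kind, and eight of them have odd weight.

\begin{example}
For $\theta_2=\eta^3$ and $k=3$ we obtain a recurrence along the triangular numbers:
\[
\sum_{j\ge0}(-1)^j(2j+1)\,s\!\left(n-\tfrac{j(j+1)}2\right)=-\sqrt3\sum_{\substack{a,b\ge1\\3a^2-b^2=24n+2}}\left(\frac{-4}a\right)\chi_{12}(b)\,(a\sqrt3-b)^2.
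\]
The component $\theta_{6,3}=3\eta(3z)^3$ of \eqref{eq_degree1} gives
\begin{equation}\label{eq_short}
3\sum_{j\ge0}(-1)^j(2j+1)\spt\!\left(n-\tfrac{3j(j+1)}2\right)=(3n+1)\sum_{d\mid3n+1}\left(\frac d3\right)+\sum_{\substack{ab=6n+2\\a>b>0}}\left(\frac{-4}{a+b}\right)\chi_{12}(a-b)\,b^2.
\end{equation}
For $n=4$ this reads $3(10-3)=26-5$.
\end{example}

The left side of \eqref{eq_short} has about $\sqrt{2n/3}$ terms, half as many as a pentagonal sum. This cannot be improved, even when the shifts are arbitrary.

\begin{theorem}\label{thm_short}
Let $A$ be $\spt$ or $s$, and let $(W(h))_{h\ge0}$ be a nonzero sequence of polynomial growth. If $\sum_hW(h)A(n-h)=O(e^{\epsilon\sqrt n})$ for every $\epsilon>0$, then
\[
\liminf_{X\to\infty}\frac{\#\{h\le X:W(h)\ne0\}}{\sqrt X}\ge\sqrt{\frac23}.
\]
\end{theorem}

We do not know whether all such recurrences with $O(\sqrt n)$ terms are built from \eqref{eq_sixteen}. Theorem \ref{thm_complete} settles this when the shifts lie in one quadratic sequence.

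The proof of Theorem \ref{thm_main} follows the plan of \cite{GOSS,Wang}; see also \cite{DMO}. After the preliminaries of Section \ref{sec_harm}, we compute holomorphic projections in Section \ref{sec_hol} and Petersson products in Section \ref{sec_unfold}. There a spectral argument replaces the Kloosterman sum estimates used in \cite{Wang}. Section \ref{sec_gap} contains the main step towards Theorem \ref{thm_complete}: cancellation forces the Fourier transform of the weights to be locally odd about so many rational points that its support is finite. The proofs are completed in Section \ref{sec_proof}.

\section{Harmonic Maass Forms and Theta Functions}\label{sec_harm}
We write $z=x+iy$, $e(x):=e^{2\pi ix}$, $\D:=\frac1{2\pi i}\frac{\partial}{\partial z}$ and $Y:=\pi y/6$, so that $|q^n|^2=e^{-24nY}$. Let $\varepsilon$ be the multiplier of $\eta$, and let
\[
\Delta_\kappa:=-y^2(\partial_x^2+\partial_y^2)+i\kappa y(\partial_x+i\partial_y).
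\]
For a sequence $A$, put $G_A:=\sum_{l\ge0}A(l)q^{l-1/24}$. With the usual quasimodular Eisenstein series $E_2$, we have
\begin{equation}\label{eq_G}
G_p=1/\eta,\qquad12G_{\spt}=G_s+E_2/\eta.
\end{equation}
By Bringmann's theorem \cite{Bri} (see \cite[Section 3]{AA2} and \cite[Section 2]{Wang}), the function
\begin{equation}\label{eq_F}
F:=-G_s-\frac3{\sqrt\pi}\sum_{h\ge1}\chi_{12}(h)\,h\,\Gamma(-\tfrac12,h^2Y)\,q^{-h^2/24}
\end{equation}
transforms under $\SL_2(\Z)$ with weight $3/2$ and multiplier $\overline\varepsilon$, and satisfies $\Delta_{3/2}F=0$.

For any $m\ge1$, let $\Th_m$ be the space with orthonormal basis
\[
\vartheta_{m,r}(z,u):=\sum_{j\equiv r\bmod 2m}q^{j^2/4m}e(ju),\qquad r\bmod 2m.
\]
The metaplectic cover of $\SL_2(\Z)$ acts unitarily on $\Th_m$, and the preimage of $\Gamma(4m)$ acts by signs. The map $\vartheta\mapsto\frac1{2\pi i}\partial_u\vartheta(z,0)$ sends $\vartheta_{m,r}$ to $\theta_{m,r}$, and turns this action into the slash action of weight $3/2$.

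The group $O_m:=\{a\bmod2m:a^2\equiv1\bmod4m\}$ acts on $\Th_m$ by $r\mapsto ar$. For a character $\xi$ of $O_m$, let $\Th_m^\xi$ be the space of $\xi$-eigenvectors orthogonal to all $\vartheta_{m/d^2,r}(z,du)$ with $d>1$ and $d^2\mid m$.

\begin{proposition}[{Skoruppa \cite[Satz 1.8]{Sko}}]\label{prop_sko}
The space $\Th_m$ is the direct sum of the spaces $\{\vartheta(z,du):\vartheta\in\Th_{m/d^2}^\xi\}$, where $d^2\mid m$ and $\xi$ is a character of $O_{m/d^2}$. These summands are irreducible and pairwise inequivalent.
\end{proposition}

In particular, $\rho$ is irreducible unless $\theta=\theta_6$. In that case it is the sum of two inequivalent irreducible representations $\rho^+$ and $\rho^-$, which correspond to the vectors
\begin{equation}\label{eq_split}
(\theta_{6,1}+\theta_{6,5},\ \theta_{6,3})\qquad\text{and}\qquad(\theta_{6,1}-\theta_{6,5},\ \theta_{6,2},\ \theta_{6,4}).
\end{equation}

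We use Hermite polynomials in place of Rankin--Cohen brackets, since they handle both parities at once. Put $\Her_w(t,Y):=(4Y)^{-w/2}H_w(t\sqrt Y)$, which is a polynomial in $t$ and $1/Y$. Equivalently,
\begin{equation}\label{eq_hermite}
\sum_{w\ge0}\Her_w(t,Y)\frac{(XY)^w}{w!}=e^{(tX-X^2/4)Y}.
\end{equation}

\begin{lemma}\label{lem_theta}
For $w\equiv\nu\pmod2$, the function
\[
\Theta_w:=\sum_{j\ge1}\psi(j)\Her_w(t_j,Y)q^{t_j^2/24}
\]
transforms with weight $w+\frac12$ and multiplier $\varepsilon\rho$.
\end{lemma}
\begin{proof}
We have $\Theta_\nu=t_1^\nu\theta$. The Maass operator $24\D-(w+\frac12)/Y$ raises the weight $w+\frac12$ by $2$. It sends $\Her_w(t,Y)q^{t^2/24}$ to
\[
\left(t^2-\partial_Y-(w+\tfrac12)/Y\right)\Her_w(t,Y)\cdot q^{t^2/24}.
\]
This equals $\Her_{w+2}(t,Y)q^{t^2/24}$, by the relations $H_w'=2wH_{w-1}$ and $H_{w+1}(x)=2xH_w(x)-2wH_{w-1}(x)$.
\end{proof}

\section{Holomorphic Projection}\label{sec_hol}
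Let $c_0$ be the constant term of $E_k$. Suppose that $G=\sum_nc(n,Y)q^n$ is smooth, transforms with weight $k\ge3$ and representation $\rho$, and equals $c_0+O(1/y)$ as $y\to\infty$. Its holomorphic projection is
\[
\pi_{\hol}(G):=c_0+\sum_{n>0}q^n\,\frac{(24n)^{k-1}}{(k-2)!}\int_0^\infty c(n,Y)e^{-24nY}Y^{k-2}dY.
\]
Pairing $G-E_k$ with the holomorphic Poincar\'e series gives the standard formula
\begin{equation}\label{eq_proj}
\pi_{\hol}(G)=E_k+\sum_f\frac{\langle G,f\rangle}{\langle f,f\rangle}f;
\end{equation}
see \cite[Proposition IV.5.1]{GZ}, and \cite{IRR} for vector-valued forms. Since $m\le6$, we may apply it to $F\Theta_{k-2}$ and to $\Theta_k/\eta$.

The next lemma evaluates all the integrals that we need. The symbol $[X^w]$ denotes a Taylor coefficient at $X=0$.

\begin{lemma}\label{lem_laplace}
Let $N>0$ and $P:=N-tX+X^2/4=(a-X/2)(b-X/2)$. Suppose that $L''(u)=\int_0^\infty c(Y)e^{-uY}dY$, with absolute convergence for $u>0$. For $w\ge0$ and $k\ge3$, we have
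\begin{align}
\int_0^\infty c(Y)\Her_w(t,Y)e^{-NY}Y^wdY&=w!\,[X^w]L''(P),\label{eq_lap1}\\
\int_0^\infty c(Y)\Her_k(t,Y)e^{-NY}Y^{k-2}dY&=k!\,[X^k]L(P),\label{eq_lap2}\\
k!\,[X^k]\,P\log\left(1-\frac X{2a}\right)&=\frac{(k-3)!}{2^k}\cdot\frac{(k-2)b-ka}{a^{k-1}}.\label{eq_lap3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq_hermite},
\[
\frac1{w!}\Her_w(t,Y)Y^we^{-NY}=[X^w]e^{-PY}=\sum_{w/2\le v\le w}\frac{[X^w](P-N)^v}{v!}\,(-Y)^ve^{-NY}.
\]
Integration against $c(Y)$ and Taylor's formula give \eqref{eq_lap1}. When $w=k\ge3$, only $v\ge2$ occurs, so we may integrate against $c(Y)Y^{-2}$ to get \eqref{eq_lap2}. Formula \eqref{eq_lap3} follows from the series for the logarithm.
\end{proof}

For $\theta=\eta$, the first formula below is the computation of Zagier \cite{Zag} and Mertens \cite{Mer}; see also \cite[Section 3]{Wang}.

\begin{proposition}\label{prop_hol}
We have
\[
\pi_{\hol}(F\Theta_{k-2})=-\sum_{n\ge0}\Sigma_n(U_{k-2},s)q^n+12F_k,\qquad\pi_{\hol}(\Theta_k/\eta)=\sum_{n\ge0}\Sigma_n(V_k,p)q^n.
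\]
\end{proposition}
\begin{proof}
The constant terms agree, because $U_{k-2}(1,0)=V_k(1,0)=1$. Let $N=24n>0$ and $w=k-2$. By \eqref{eq_lap1} with $c=1$, the term $\Her_w(t,Y)q^n$ projects to $q^n$ times
\[
N^{w+1}[X^w]P^{-1}=[X^w](1-tX+6nX^2)^{-1}=U_w(t,n).
\]
This accounts for the term $-G_s$ in \eqref{eq_F}.

For the other terms of \eqref{eq_F}, we use
\[
\int_0^\infty h\,\Gamma(-\tfrac12,h^2Y)e^{-uY}dY=\frac{2\sqrt\pi}{\sqrt{u+h^2}+h}.
\]
If $N=t^2-h^2$, then $P+h^2=(t-X/2)^2$. Hence $h\Gamma(-\frac12,h^2Y)\Her_w(t,Y)q^n$ projects to $q^n$ times
\[
N^{w+1}[X^w]\frac{2\sqrt\pi}{t+h-X/2}=4\sqrt\pi\left(\frac{t-h}2\right)^{k-1}.
\]
For fixed $n$, the substitution $Y\mapsto Y/h^2$ shows that the corresponding integral of absolute values is $O(h^{1-k})$. We may therefore sum over all $(j,h)$ with $t_j^2-h^2=N$, and the result is $12a_k(n)$.

For the second formula, take $c=1$ and $L(u)=u\log u-u$ in \eqref{eq_lap2}. Here $\{a,b\}=\{2\beta,2\beta'\}$. By \eqref{eq_lap3}, the term $\Her_k(t,Y)q^n$ projects to $q^n$ times
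\[
2^{-k}\left(a^k+b^k-\frac k{k-2}\,ab\,(a^{k-2}+b^{k-2})\right)=V_k(t,n).\qedhere
\]
\end{proof}

\section{Unfolding with eta multiplier}\label{sec_unfold}
The Poincar\'e series of weight $3/2$ attached to $q^{-1/24}$ does not converge absolutely. We show that inner products against $F$ can nevertheless be unfolded. For a function $\Phi$ of weight $3/2$ and multiplier $\overline\varepsilon$, put
\[
b_\Phi(y):=\int_0^1q^{-1/24}\,\overline{\Phi(z)}\,dx.
\]

\begin{proposition}\label{prop_unfold}
There is a $\delta\in(0,\frac14)$ with the following property. Let $\Phi$ be smooth, of weight $3/2$ and multiplier $\overline\varepsilon$. Suppose that $\Phi$ and all its derivatives are $O(e^{-cy})$ as $y\to\infty$, for some $c>\pi/12$. Then $b_\Phi(y)=O(y^{\delta-1/2})$ as $y\to0$, and
\[
\langle F,\Phi\rangle=\int_0^\infty b_\Phi(y)y^{-1/2}dy.
\]
\end{proposition}
\begin{proof}
The operator $\Delta:=\Delta_{3/2}$ is self-adjoint and nonnegative on the $L^2$-space of weight $3/2$ and multiplier $\overline\varepsilon$. Since $\varepsilon$ is nontrivial on $z\mapsto z+1$, its spectrum is discrete and obeys Weyl's law (see \cite{Hej}). Its kernel consists of holomorphic cusp forms. Multiplication by $\eta$ embeds these in $S_2(\SL_2(\Z))=0$. So there is an orthonormal basis of eigenfunctions $u_v$ with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and $\sum\lambda_v^{-2}<\infty$. Choose $\delta\in(0,\frac14)$ with $(\frac14-\delta)^2>\frac1{16}-\lambda_1$.

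Let $u$ be one of the $u_v$, with eigenvalue $\lambda$, and write $b_u(y)=y^{-3/4}e^{\pi y/12}B(y)$. Separation of variables gives
\[
y^2B''+(\lambda+\tfrac3{16})B=g(y)B,\qquad g(y):=\frac{\pi y}8+\frac{\pi^2y^2}{144}.
\]
We claim that, uniformly in $u$,
\begin{equation}\label{eq_Bbound}
|B(y)|+|yB'(y)|\ll\lambda^2y^{1/4+\delta}\qquad(0<y\le2).
\end{equation}
As $\|u\|=1$, the norm of $B$ in $L^2[1,2]$ is $O(1)$. By the equation, that of $B''$ is $O(\lambda)$. Hence $B$ and $B'$ are $O(\lambda)$ on $[1,2]$.

For $y=e^{-\tau}\le1$, put $B(y)=y^{1/2}C(\tau)$ and $r^2=\lambda-\frac1{16}$. Then $C''+r^2C=g(e^{-\tau})C$, so
\[
C(\tau)=C(0)\cos r\tau+C'(0)\frac{\sin r\tau}r+\int_0^\tau\frac{\sin r(\tau-\tau')}r\,g(e^{-\tau'})C(\tau')\,d\tau'.
\]
By the choice of $\delta$, both $\cos r\tau$ and $(\sin r\tau)/r$ are $O(e^{(1/4-\delta)\tau})$, uniformly for $\lambda\ge\lambda_1$. Also $g(e^{-\tau})\le e^{-\tau}$. Gronwall's inequality gives $C\ll\lambda e^{(1/4-\delta)\tau}$. Differentiating the integral equation then gives $C'\ll\lambda^2e^{(1/4-\delta)\tau}$. This proves \eqref{eq_Bbound}.

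Let $\phi(y)$ be smooth, with $\phi=0$ for $y\le1$ and $\phi=1$ for $y\ge2$. Let $\Psi$ be the function of weight $3/2$ and multiplier $\overline\varepsilon$ that equals $\phi q^{-1/24}$ on the standard fundamental domain. By \eqref{eq_F}, the difference $F-\Psi$ and its derivatives decay exponentially at the cusp. Since $\Delta F=0$ and $\Delta q^{-1/24}=0$, we obtain
\begin{align*}
\lambda\langle F-\Psi,u\rangle=-\langle\Delta\Psi,u\rangle&=\int_0^\infty\!\!\int_0^1\Delta\big((1-\phi)q^{-1/24}\big)\,\overline u\,y^{-1/2}dx\,dy\\
&=\lambda\int_0^\infty(1-\phi)b_u\,y^{-1/2}dy.
\end{align*}
The last step is Green's formula. Its boundary term at a small height $y$ is, up to sign, the Wronskian of $B$ and $y^{3/4}e^{\pi y/12}$. By \eqref{eq_Bbound} this is $O(y^\delta)$, so it vanishes in the limit. As $\lambda\ne0$, we conclude that
\begin{equation}\label{eq_eigen}
\langle F-\Psi,u\rangle=\int_0^\infty(1-\phi)b_u\,y^{-1/2}dy.
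\end{equation}

Every $\Delta^l\Phi$ is square integrable, so $\langle\Phi,u_v\rangle\ll_l\lambda_v^{-l}$ for all $l$. Summing over the spectral expansion of $\Phi$, we get the bound for $b_\Phi$ from \eqref{eq_Bbound}. By dominated convergence, \eqref{eq_eigen} holds with $\Phi$ in place of $u$. It remains to add $\langle\Psi,\Phi\rangle=\int_0^\infty\phi\,b_\Phi\,y^{-1/2}dy$.
\end{proof}

\begin{proposition}\label{prop_inner}
For $f\in S_k(\rho)$, the function $D_f(\sigma)$ continues holomorphically to $\re\sigma>-\delta$, and
\[
\langle F\Theta_{k-2},f\rangle=\frac{\Gamma(k-1)}{(\pi/3)^{k-1}}D_f,\qquad\langle\Theta_k/\eta,f\rangle=\frac{\Gamma(k-1)}{(\pi/3)^{k-1}}D_f^*.
\]
\end{proposition}
\begin{proof}
Put $w=k-2$, $N_j=t_j^2-1$ and $\gamma_j=(\psi(j),a_f(n_j))$, and omit any index with $N_j=0$. The components of $f$ are cusp forms on a congruence subgroup, so Deligne's bound gives $\gamma_j\ll j^{k-1+\epsilon}$.

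The function $\Phi:=y^{k-3/2}(f,\Theta_w)$ satisfies the hypotheses of Proposition \ref{prop_unfold}, and $\langle F\Theta_w,f\rangle=\langle F,\Phi\rangle$. Therefore
\[
I(\sigma):=\int_0^\infty b_\Phi(y)y^{-1/2}Y^\sigma dy=\left(\frac6\pi\right)^{k-1}\int_0^\infty\sum_j\gamma_j\Her_w(t_j,Y)e^{-N_jY}Y^{w+\sigma}dY
\]
is holomorphic for $\re\sigma>-\delta$, and $I(0)=\langle F\Theta_w,f\rangle$. For $\re\sigma>0$ we may integrate term by term. By \eqref{eq_lap1} with $c=Y^\sigma$,
\[
I(\sigma)=\left(\frac6\pi\right)^{k-1}w!\sum_j\gamma_jN_j^{-k/2-\sigma}J(\sigma,x_j),\qquad x_j:=\frac{t_j}{\sqrt{N_j}}=1+O(j^{-2}),
\]
where $J(\sigma,x):=\Gamma(1+\sigma)[X^w](1-xX+X^2/4)^{-1-\sigma}$ is a polynomial in $x$. The quotient
\[
J_0(\sigma):=\frac{J(\sigma,1)}{J(0,1)}=\Gamma(1+\sigma)\prod_{v=2}^{w+1}\frac{v+2\sigma}v
\]
is holomorphic and nonzero for $\re\sigma>-1$, and $J_0(0)=1$. The difference $J(\sigma,x)-J_0(\sigma)J(0,x)$ vanishes at $\sigma=0$ and at $x=1$. At $x=x_j$ it is therefore $O(|\sigma|j^{-2})$, locally uniformly in $\sigma$. Moreover,
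\[
N_j^{-k/2}J(0,x_j)=\frac{U_w(t_j,n_j)}{N_j^{k-1}}=2^{1-k}\left(\frac1{(t_j-1)^{k-1}}-\frac1{(t_j+1)^{k-1}}\right).
\]
It follows that
\[
I(\sigma)=\frac{\Gamma(k-1)}{(\pi/3)^{k-1}}J_0(\sigma)D_f(\sigma)+\sigma I_1(\sigma),
\]
with $I_1$ holomorphic for $\re\sigma>-1$. This gives the continuation and the first formula.

For the second formula we write $1/\eta$ as a Maass--Poincar\'e series, as in \cite{GOSS}. With $c(Y):=1-\Gamma(\frac32,Y)/\Gamma(\frac32)$, we have
\[
\frac1\eta=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\varepsilon(\gamma)\big(c(Y)q^{-1/24}\big)\big|_{-1/2}\gamma,
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. Indeed, the series converges absolutely because $c(Y)\ll Y^{3/2}$. The difference of the two sides is harmonic and square integrable, hence holomorphic. Its product with $\eta$ is a cusp form of weight $0$, and so is zero.

Ordinary unfolding now gives
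\[
\langle\Theta_k/\eta,f\rangle=\left(\frac6\pi\right)^{k-1}\sum_j\gamma_j\int_0^\infty c(Y)\Her_k(t_j,Y)e^{-N_jY}Y^{k-2}dY.
\]
The $j$-th integral of absolute values is $O(j^{-k-1})$, which justifies the interchange. The Laplace transform of $c$ is $u^{-1}(1+u)^{-3/2}$, and this is the second derivative of
\[
L(u)=u\log\frac{\sqrt{1+u}-1}{\sqrt{1+u}+1}+2\sqrt{1+u}.
\]
For $N=t^2-1$ we have $\sqrt{1+P}=t-X/2$ and $\{a,b\}=\{t-1,t+1\}$. By \eqref{eq_lap2} and \eqref{eq_lap3}, the $j$-th integral equals
\[
\frac{(k-3)!}{2^{k-1}}\left(\frac{k-1-t_j}{(t_j-1)^{k-1}}+\frac{k-1+t_j}{(t_j+1)^{k-1}}\right).\qedhere
\]
\end{proof}

\section{Spectral gaps at rational points}\label{sec_gap}
From now on $\partial:=-\frac1{2\pi}\frac d{dy}$. On a vertical line, $\D$ acts on holomorphic functions as $\partial$. Put $\kappa=\frac12$ if $A=\spt$ and $\kappa=\frac32$ if $A=s$, and let
\[
\mathcal M_c(y):=y^{-\kappa}e^{\pi/(12c^2y)}.
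\]

\begin{lemma}\label{lem_asym}
For every reduced fraction $a/c$ with $c>0$, there is a constant $C\ne0$ such that, for all $\mu\ge0$,
\[
(\D^\mu G_A)(a/c+iy)=C\,\partial^\mu\mathcal M_c(y)+O(y^{-\mu-3/2})\qquad(y\to0^+).
\]
\end{lemma}
\begin{proof}
By Cauchy's estimates it suffices to treat $\mu=0$, for complex $y\to0$ with $|\arg y|\le\pi/4$. Let $z=a/c+iy$. A matrix in $\SL_2(\Z)$ with bottom row $(c,-a)$ sends $z$ to $z'=x'+i/(c^2y)$, where $x'$ is a real constant. We have
\[
(F\eta)(z)=-\frac{(F\eta)(z')}{c^2y^2},\qquad E_2(z)=-\frac{E_2(z')}{c^2y^2}+\frac6{\pi y},\qquad|\eta(z')|=|cy|^{1/2}|\eta(z)|.
\]
Both $(F\eta)(z')$ and $E_2(z')$ equal $1+O(|\eta(z')|)$. Also $F(z)+G_s(z)=O(1/|y|)$, by \eqref{eq_F} and the bound $\Gamma(-\frac12,u)\le2u^{-1/2}e^{-u}$. With \eqref{eq_G}, this yields
\[
G_s(z)=\frac1{c^2y^2\eta(z)}+O(|y|^{-3/2}),\qquad G_{\spt}(z)=\frac1{2\pi y\,\eta(z)}+O(|y|^{-3/2}).
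\]
Finally, $1/\eta(z)=C'y^{1/2}e^{\pi/(12c^2y)}+O(|y|^{1/2})$ with $C'\ne0$.
\end{proof}

The following lemma is a form of the Paley--Wiener--Schwartz theorem.

\begin{lemma}\label{lem_gap}
Let $\cU$ be an even tempered distribution on $\R$, and let $r>0$. If the pairing $\int\cU(x)e^{-ux^2}dx$ is $O(e^{-r^2u})$ as $u\to+\infty$, then $\cU$ vanishes on $(-r,r)$.
\end{lemma}
\begin{proof}
Multiplying $\cU$ by an even cutoff equal to $1$ on $[-2r,2r]$ preserves the hypothesis. So we may assume that $\cU$ has compact support. The pairing $L(u)$ is then the Laplace transform of the push-forward of $\cU$ under $x\mapsto x^2$. It is entire of exponential type, and polynomially bounded on the imaginary axis.

By the Phragm\'en--Lindel\"of principle in two quadrants, $e^{r^2u}L(u)$ is polynomially bounded for $\re u\ge0$. Hence the push-forward is supported in $[r^2,\infty)$. Every even test function is a smooth function of $x^2$, so the lemma follows.
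\end{proof}

For an integer $M\ge1$, let $\mathcal L_M$ be the space of series $\sum_{j\in\Z}\phi(j)q^{j^2/M}$ with $\phi$ even and of polynomial growth. A \emph{quasi-polynomial} is a function $\sum_hj^h\phi_h(j)$, where the sum is finite and each $\phi_h$ is periodic.

\begin{proposition}\label{prop_rigid}
Let $g=\sum\phi(j)q^{j^2/M}\in\mathcal L_M$. Suppose that there is a $B>0$ such that, for every sufficiently large prime $\ell$ and every integer $a$,
\[
g(a/\ell+iy)=O_{a,\ell}\big(e^{-B/(\ell^2y)}\big)\qquad(y\to0^+).
\]
Then $\phi$ is a quasi-polynomial.
\end{proposition}
\begin{proof}
Consider the even periodic distribution $\cU(x):=\sum\phi(j)e(jx)$. Fix $\delta_0\in(0,1)$ with $\delta_0^2\le2B/(\pi M)$, and let $\ell$ be a large prime. For an integer $h$, the pairing of $\sum_j\phi(j)e(hj^2/\ell)e(jx)$ with $e^{-ux^2}$ equals
\[
\sqrt{\frac\pi u}\;g\!\left(\frac{hM}\ell+\frac{i\pi M}{2u}\right).
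\]
By Lemma \ref{lem_gap}, this distribution vanishes for $|x|<\delta_0/\ell$. As $\ell$ is prime, the functions $j\mapsto e(hj^2/\ell)$ span all even functions modulo $\ell$. In particular, they span $e(aj/\ell)+e(-aj/\ell)$ for each integer $a$. Since $\cU$ is even, we obtain the reflection law
\begin{equation}\label{eq_reflect}
\cU(a/\ell+x)=-\cU(a/\ell-x)\qquad(|x|<\delta_0/\ell).
\end{equation}

Let $x_0$ be irrational, or rational with denominator greater than $100/\delta_0$. We claim that $\cU$ vanishes near $x_0$. For large $X$, there is a prime $\ell\in(X,2X]$ such that $\ell x_0$ is at distance less than $\delta_0/100$ from an integer. For irrational $x_0$ this follows from Vinogradov's theorem that $\ell x_0$ is equidistributed modulo $1$ (see \cite[Chapter 21]{IK}). For rational $x_0$ it follows from the prime number theorem in arithmetic progressions.

We can therefore choose large primes $\ell_1,\ell_2,\dots$ with $\ell_v<\ell_{v+1}\le2\ell_v$, and fractions $x_v=a_v/\ell_v$ with
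\[
|x_v-x_0|<r_v/100,\qquad r_v:=\delta_0/\ell_v.
\]
As $x_0\notin\Z$, we may suppose that no $x_v$ is an integer. The $x_v$ are then distinct. Put $\tau_v:=2(x_{v+1}-x_v)$, so that $0<|\tau_v|<r_v/25$, and let $I_v$ be the interval $|x-x_0|<r_v/4$.

For $x\in I_v$ we have
\[
|x-x_v|<r_v,\qquad|(2x_v-x)-x_{v+1}|<0.28\,r_v<r_{v+1}.
\]
So we may apply \eqref{eq_reflect} first at $x_v$ and then at $x_{v+1}$. This gives $\cU(x)=\cU(x+\tau_v)$ on $I_v$. Thus $\cU$ agrees on $I_v$ with a distribution $\cU_v$ on $\R$ of period $\tau_v$.

Now $\cU_v$ and $\cU_{v+1}$ agree on $I_{v+1}$, whose length is at least $r_v/4>|\tau_v|+|\tau_{v+1}|$. Hence $\cU_v(x+\tau_{v+1})-\cU_v(x)$ vanishes on an interval longer than its period $|\tau_v|$, so it is zero. Therefore $\cU_v$ has period $\tau_{v+1}$, and $\cU_v=\cU_{v+1}$. It follows that $\cU_1$ has arbitrarily small periods, so it is constant. By \eqref{eq_reflect} at $x_1$, the constant is zero. This proves the claim.

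Modulo $1$, the support of $\cU$ is thus a finite set of rational points. So $\cU$ is a finite combination of derivatives of Dirac masses at these points, and its Fourier coefficients form a quasi-polynomial.
\end{proof}

Our last lemma will rule out cancellation between different powers of $n$ in Theorem \ref{thm_complete}.

\begin{lemma}\label{lem_indep}
Let $\kappa,\lambda,b>0$ and $b'\ge0$. For each $v\ge0$, the functions
\[
\partial^\mu\big(y^{-\kappa}e^{b/y}\big)\cdot\partial^{v-\mu}\big(y^{-\lambda}e^{-b'/y}\big),\qquad0\le\mu\le v,
\]
are linearly independent.
\end{lemma}
\begin{proof}
Put $\mathcal I_\kappa(x):=\sum_{h\ge0}x^h/(h!\,\Gamma(h+\kappa))$. For real $b$, the function $y^{-\kappa}e^{b/y}$ is the Laplace transform of $u^{\kappa-1}\mathcal I_\kappa(bu)$. Given a linear relation with coefficients $c_\mu$, let $\Pi(x):=\sum c_\mu x^\mu(1-x)^{v-\mu}$. The convolution theorem shows that
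\[
\int_0^1\Pi(x)\,\mathcal I_\kappa(bux)\,\mathcal I_\lambda(b'u(x-1))\,x^{\kappa-1}(1-x)^{\lambda-1}dx=0\qquad(u>0).
\]
The coefficient of $u^h$ in $\mathcal I_\kappa(bux)\mathcal I_\lambda(b'u(x-1))$ is a polynomial in $x$ of degree at most $h$, and its coefficient of $x^h$ is positive. So $\Pi$ is orthogonal to every polynomial with respect to a positive weight. Hence $\Pi=0$, and every $c_\mu$ is zero.
\end{proof}

\section{Proof of the results}\label{sec_proof}
\subsection{Proof of Theorem \ref{thm_main} and Corollary \ref{cor_spt}}
Apply \eqref{eq_proj} to $F\Theta_{k-2}$ and to $\Theta_k/\eta$. Proposition \ref{prop_hol} evaluates the left sides and Proposition \ref{prop_inner} the right sides. This proves Theorem \ref{thm_main}.

For $l=n-n_j$ we have $12\spt(l)=s(l)+(t_j^2-24n)p(l)$. Since $\beta\beta'=6n$ and $(\beta-\beta')^2=t^2-24n$, we also have $T_k=U_k-6nU_{k-2}$ and
\[
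(t^2-24n)T_k=T_{k+2}-12nT_k+36n^2T_{k-2}=V_{k+2}-\frac{k-2}k\,6nV_k.
\]
Therefore
\[
12\Sigma_n(T_k,\spt)=\Sigma_n(U_k,s)+\Sigma_n(V_{k+2},p)-6n\left(\Sigma_n(U_{k-2},s)+\frac{k-2}k\Sigma_n(V_k,p)\right).
\]
Theorem \ref{thm_main} in weights $k+2$ and $k$ gives the first formula of the corollary. In the same way, \eqref{eq_degree1} follows from $U_1=t$ and $(t^2-24n)t=V_3+12nt$.\qed

To obtain \eqref{eq_short}, take the third component of \eqref{eq_degree1} for $\theta_6$, at the exponent $n+\frac13$. The traces vanish by Theorem \ref{thm_cuspfree}. The coefficient of $q^{n+1/3}$ in $\eta(3z)^3/\eta(z)$ is $\sum_{d\mid3n+1}\left(\frac d3\right)$; see \cite{GO}. In $F_3$, substitute $j=a+b$ and $h=a-b$. Then $ab=6n+2$ forces $3\mid j$, and for such $j$ the third component of $\psi(j)$ is $-\big(\frac{-4}j\big)$.

\subsection{Proof of Theorem \ref{thm_complete}}
Choose $M\ge1$ such that $M(Q(j)-Q_0)$ is the square of a linear polynomial in $j$ with integer coefficients. The series $\tilde g_\mu:=\sum_jW_\mu(j)q^{Q(j)-Q_0}$ then lie in $\mathcal L_M$. By Leibniz's rule,
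\begin{equation}\label{eq_Rgen}
\sum_nR(n)q^{n-Q_0-1/24}=\sum_{\mu=0}^d\left(\D+Q_0+\tfrac1{24}\right)^\mu(G_A\tilde g_\mu)=\sum_{\mu=0}^d(\D^\mu G_A)\,g_\mu.
\end{equation}
Here $g_\mu-\tilde g_\mu$ is a linear combination of the $\tilde g_{\mu'}$ with $\mu'>\mu$ and their derivatives. Both $\mathcal L_M$ and $\mathcal T$ are stable under $\D$. So $g_\mu\in\mathcal L_M$, and (iii) holds if and only if every $g_\mu$ lies in $\mathcal T$.

Assume (iii). The forms $\theta/\eta$ have coefficients of polynomial growth. Since $(\D g)/\eta=\D(g/\eta)+E_2g/(24\eta)$, so does $g/\eta$ for every $g\in\mathcal T$. By \eqref{eq_AA} and \eqref{eq_G}, so does $G_A\eta$. Writing $G_A\tilde g_\mu=(G_A\eta)(\tilde g_\mu/\eta)$, we obtain (ii). Clearly (ii) implies (i).

Now assume (i). Then \eqref{eq_Rgen} is $O(e^{\epsilon/y})$ as $y\to0$, for every $\epsilon>0$. Each $g_\mu$ is bounded by a power of $1/y$. So Lemma \ref{lem_asym} gives, for every reduced fraction $a/c$ and every $\epsilon>0$,
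\begin{equation}\label{eq_cusp}
\sum_{\mu=0}^d\partial^\mu\mathcal M_c(y)\cdot g_\mu(a/c+iy)=O(e^{\epsilon/y})\qquad(y\to0^+).
\end{equation}
We deduce (iii) in three steps.

\smallskip
\emph{Step 1: the coefficients of each $g_\mu$ form a quasi-polynomial.}
Write $\partial^\mu\mathcal M_c=P_\mu(c^{-2},y)\mathcal M_c$. Then $P_\mu(X,y)$ is a polynomial in $X$ and $1/y$. It has degree $\mu$ in $X$, with leading coefficient $(24y^2)^{-\mu}$. Fix odd primes $\ell_0<\dots<\ell_d$ not dividing $M$, and let $c$ be prime to all of them.

Let $\ell$ be one of these primes, and let $r$ be a quadratic nonresidue modulo $\ell$. Since $j^2\not\equiv r\pmod\ell$ for all $j$, every $g\in\mathcal L_M$ satisfies
\[
g(z)=-\sum_{h=1}^{\ell-1}e(-hr/\ell)\,g(z+hM/\ell).
\]
The points $a/c+hM/\ell$ all have denominator $c\ell$. Applying \eqref{eq_cusp} at these points and dividing by $\mathcal M_{c\ell}$, we find that
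\[
\sum_{\mu=0}^dP_\mu\big((c\ell)^{-2},y\big)\,g_\mu(a/c+iy)\ll\exp\left(-\frac{\pi}{13\ell_d^2c^2y}\right)\qquad(\ell=\ell_0,\dots,\ell_d).
\]
By Vandermonde's formula, the determinant of this system is a nonzero constant times $y^{-d(d+1)}$. Solving it gives
\[
g_\mu(a/c+iy)\ll e^{-B/(c^2y)},\qquad B:=\frac{\pi}{14\ell_d^2}.
\]
This holds for $c=1$ and for all primes $c>\ell_d$, so Proposition \ref{prop_rigid} applies to each $g_\mu$.

In an even quasi-polynomial $\sum j^h\phi_h(j)$, the function $\phi_h$ has the parity of $h$. We may therefore write
\[
g_\mu=\sum_{h\ge0}\sum_{\nu\in\{0,1\}}\D^hg_{\mu,h,\nu},
\]
a finite sum in which $g_{\mu,h,\nu}$ has the shape $\sum_j\phi(j)j^\nu q^{j^2/M}$ with $\phi$ periodic. Let $L$ be a common period, and put $m_0:=L^2M$. Since $j^2/M=(2Lj)^2/(4m_0)$, each $g_{\mu,h,\nu}$ equals $\partial_u^\nu\vartheta(z,0)$ for some $\vartheta\in\Th_{m_0}$. In particular, it is a modular form of weight $\nu+\frac12$.

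\smallskip
\emph{Step 2: each $g_{\mu,h,\nu}/\eta$ is holomorphic at every cusp.}
Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d'\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$, and write $g_{\mu,h,\nu}|_{\nu+1/2}\gamma=\sum_{n\ge0}C_{\mu,h,\nu}(n)q^n$. Then
\[
g_{\mu,h,\nu}(a/c+iy)=\left(\frac i{cy}\right)^{\nu+1/2}\sum_{n\ge0}C_{\mu,h,\nu}(n)\,e(-nd'/c)\,e^{-2\pi n/(c^2y)}.
\]
Insert this into \eqref{eq_cusp}. The terms with $n\ge\frac1{24}$ contribute at most a power of $1/y$. Each of the finitely many $n<\frac1{24}$ contributes $e^{2\pi(1/24-n)/(c^2y)}$ times a finite sum of powers of $y$. These exponential rates are positive and distinct, so each such contribution vanishes identically. Replacing $y$ by $y/c^2$, we obtain for $n<\frac1{24}$
\[
\sum_{\mu,h,\nu}c^{2\mu+2h+\nu}\,i^\nu C_{\mu,h,\nu}(n)\,\partial^\mu\big(y^{-\kappa}e^{\pi/(12y)}\big)\,\partial^h\big(y^{-\nu-1/2}e^{-2\pi n/y}\big)=0.
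\]

Let $\gamma$ vary in a coset of $\Gamma(4m_0)$. The numbers $C_{\mu,h,\nu}(n)$ change at most by a common sign, while in every coset $c$ takes infinitely many positive values. So the terms with a given value of $2\mu+2h+\nu$ add up to zero. This value determines $\nu$ and $\mu+h$. Lemma \ref{lem_indep} now shows that $C_{\mu,h,\nu}(n)=0$ whenever $n<\frac1{24}$.

\smallskip
\emph{Step 3: each $g_{\mu,h,\nu}$ is a combination of the functions \eqref{eq_sixteen}.}
If $\nu=0$, then $g_{\mu,h,0}/\eta$ is a holomorphic modular form of weight $0$, so it is constant.

For $\nu=1$, consider those $\vartheta\in\Th_{m_0}$ for which $\partial_u\vartheta(z,0)/\eta(z)$ is holomorphic at every cusp. They form an invariant subspace, which must be a sum of some of the summands in Proposition \ref{prop_sko}. Suppose that the summand coming from $\Th_m^\xi$ occurs. If $\xi(-1)=1$, its elements are even in $u$ and contribute nothing.

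If $\xi(-1)=-1$, it contributes combinations of the $\theta_{m,r}$. The function $\sum_{a\in O_m}\xi(a)\vartheta_{m,a}$ involves only residues prime to $m$, so it lies in $\Th_m^\xi$. It gives the theta function
\[
\sum_{a\in O_m}\xi(a)\theta_{m,a}=2q^{1/4m}+\cdots.
\]
Holomorphy at $\infty$ of the quotient by $\eta$ forces $m\le6$. Hence every $g_\mu$ lies in $\mathcal T$.\qed

\subsection{Proof of Theorem \ref{thm_cuspfree}}
The linear forms that annihilate the cusp form $\sum\Tr_k(n)q^n$ make up an invariant subspace. By Proposition \ref{prop_sko}, it is enough to decide, for each irreducible constituent of $\rho$, whether the corresponding part of this cusp form vanishes.

We first show that there are no nonzero cusp forms in the listed cases. This is classical for $\theta=\eta$. For $\theta_2=\eta^3$ we have $S_3(\rho)=\eta^2M_2(\SL_2(\Z))=0$. Now take a nonzero cusp form of weight $k$ for an irreducible representation of dimension $d$. Its components are linearly independent. Their Wronskian is thus a nonzero form of weight $d(k+d-1)$, with a character, and its order at $\infty$ is at most $d(k+d-1)/12$.

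By \eqref{eq_split}, the components have orders at least $1,\frac13$ for $\rho^+$, and at least $1,\frac18,\frac58$ for $\rho^-$. Comparing their sum with the bound above gives $k\ge7$ for $\rho^+$ and $k\ge5$ for $\rho^-$. This proves the vanishing statements, for both traces.

In each remaining case we exhibit a nonzero coefficient. Since $\rho$ is unitary, the Lipschitz summation formula bounds each component of $e_k(n)$, for $n>0$, by
\begin{equation}\label{eq_eis}
\zeta(k-1)\frac{(2\pi)^kn^{k-1}}{(k-1)!}.
\end{equation}

Let $\theta=\theta_m$. Take $r=1$ if $m\le5$ and $r\in\{2,3\}$ if $m=6$, and put $t=t_r$. By \eqref{eq_main_s}, the $r$-th component of $\Tr_k(n_r)+e_k(n_r)$ is
\begin{equation}\label{eq_first}
2^{1-k}\left((t+1)^{k-1}-13(t-1)^{k-1}+\mathcal E\right),
\end{equation}
where $\mathcal E$ comes from the terms of $F_k$ with $h\ge5$.

Suppose that $m\le5$. Then $e_k=0$ and $t^2-1\le2$. In the terms of $\mathcal E$ we have $t_j-h\le(t^2-1)/(2h)$, so
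\[
|\mathcal E|\le12\sum_{h\ge5}\left(\frac{t^2-1}{2h}\right)^2\le\frac34(t^2-1)^2.
\]
For $m=3,4,5$, the bracket in \eqref{eq_first} is at least $4-13(\sqrt2-1)^2-\frac34>0$. For $m=2$ and $k\ge5$, it is at least $(\sqrt3+1)^4-13-3>0$.

Suppose that $m=6$. Then $\mathcal E=0$, since $j^2-h^2\in\{3,8\}$ forces $h=1$. For $r=2$ and $k\ge5$, and for $r=3$ and $k\ge7$, the number \eqref{eq_first} exceeds $4$. In both cases the bound \eqref{eq_eis}, at $n=\frac18$ and $n=\frac13$ respectively, is less than $1$. This settles $\rho^-$ and $\rho^+$.

Finally, let $\theta=\eta$. The coefficient of $q$ in \eqref{eq_main_s} gives
\[
\Tr_k(1)=-3^{k-1}-35U_{k-2}(1,1)+13\cdot2^{k-1}-12-e_k(1).
\]
As $U_{10}(1,1)=5059$, we get $\Tr_{12}(1)=-327600-\frac{65520}{691}\ne0$, in agreement with \cite{Wang}. For $k\ge16$ we have
\[
35|U_{k-2}(1,1)|\le\frac{70}{\sqrt{23}}\,6^{(k-1)/2}<0.71\cdot3^{k-1},\qquad13\cdot2^{k-1}<0.04\cdot3^{k-1},
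\]
and $|e_k(1)|<5$ by \eqref{eq_eis}. Hence $\Tr_k(1)<0$.\qed

\subsection{Proof of Theorem \ref{thm_short}}
We use the following theorem of Eremenko and Novikov \cite{EN}. Let $\varphi\not\equiv0$ be a real continuous function of polynomial growth, whose Fourier transform $\int\varphi(\xi)e^{-ix\xi}d\xi$ vanishes on $(-r,r)$. Then $\varphi$ has at least $(r/\pi-o(1))X$ sign changes on $(0,X]$ as $X\to\infty$.

Passing to the real or imaginary part, we may assume that $W$ is real. Put $g:=\sum W(h)q^h$. The hypothesis gives $(G_Ag)(iy)=O(e^{\epsilon/y})$ for every $\epsilon>0$. By Lemma \ref{lem_asym}, it follows that $g(iy)=O(e^{-(\pi/12-\epsilon)/y})$ for every $\epsilon>0$.

The even tempered distribution $\cU(x):=\sum W(h)\cos(x\sqrt h)$ satisfies
\[
\int\cU(x)e^{-ux^2}dx=\sqrt{\frac\pi u}\;g\!\left(\frac i{8\pi u}\right).
\]
By Lemma \ref{lem_gap}, it vanishes for $|x|<\pi\sqrt{2/3}$. The function
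\[
\varphi(\xi):=\sum_{h\ge0}W(h)\left(e^{-|\xi-\sqrt h|}+e^{-|\xi+\sqrt h|}\right)
\]
is continuous, has polynomial growth, and has Fourier transform $4\,\cU(x)/(1+x^2)\not\equiv0$. So it has at least $(\sqrt{2/3}-o(1))\sqrt X$ sign changes on $(0,\sqrt X]$.

Divide this interval at the points $\sqrt h$ with $W(h)\ne0$. On each piece $\varphi''=\varphi$, so $\varphi$ is either identically zero there or has at most one zero, which is simple. Thus $\varphi$ has as many sign changes as the sequence of its values at the endpoints of the pieces. This number is at most $\#\{h\le X:W(h)\ne0\}+1$, and the theorem follows.\qed

\end{document}
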